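\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Quantum Capacity Region of the Bosonic Multiple-Access Channel
to within $o(\log N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the bosonic multiple-access channel, in which $K$
senders feed a lossless network of beam splitters and the receiver
holds one output mode. Each sender transmits quantum information using
$N$ photons per mode on average. We derive an upper bound on the
capacity region and construct a scheme from coherent superpositions of
nested lattice points. For every $K\ge2$ and almost all splitting
ratios, the two agree to first order: the capacity region, divided by
$\log N$, converges to the set of $d\ge0$ with
$2\sum_k d_k-\min_k d_k\le1$. The sum capacity is therefore
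$\frac{K}{2K-1}\log N+o(\log N)$. The gap is $O(\log\log N)$ for two
senders. For a dense set of splitting ratios and any $K$, we find the
sum capacity to within a constant.
\end{abstract}

\section{Introduction}

We consider $K$ senders whose optical signals are combined by beam
splitters into the mode of a common receiver. This bosonic
multiple-access channel (MAC) is the quantum counterpart of the
Gaussian MAC. It has been studied for classical messages, both without
entanglement assistance \cite{YS} and with it \cite{Shi}. Here the
senders wish to transmit qubits. The quantum capacity region of a
finite-dimensional MAC has a regularized formula \cite{YHD,HOW,CW}, but
this formula has not been evaluated for the bosonic MAC. To our
knowledge, even the growth of the region with the photon number $N$ has
been unknown.

The difficulty is that the other $K-1$ outputs of the network go to the
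environment, and whatever the environment learns destroys coherence. If
all senders but one transmit vacuum, the remaining sender faces a
pure-loss channel. Its quantum capacity is bounded in $N$, and is zero
at transmissivity at most $\frac12$ \cite{WPG}. Time sharing of this
kind thus gives bounded rates, whereas the entropy of the received mode
only limits the sum rate to $\log N+O(1)$.

The closest earlier work concerns one sender and a passive helper who
prepares the second input of a beam splitter \cite{KMWY,OMW}. In
\cite{Lami}, Fock states at the helper were shown to give a constant
positive rate at every nonzero transmissivity, and further
finite-energy encodings were examined in \cite{Voss}. Wang and Jiang
\cite{WJ} showed that ideal Gottesman--Kitaev--Preskill (GKP) states
\cite{GKP} can carry qudits perfectly through a beam splitter, one to
each output, and that the helper-assisted capacity can be infinite.
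Ideal GKP states have infinite energy. Upper bounds for a given helper
state were obtained from the conditional entropy power inequality in
\cite{Lim}.

In this paper, we determine the first-order capacity region for any
number of senders and almost all splitting ratios. The upper bound
shows that the qubits of all senders but one are paid for twice: once
as information at the receiver, and once as entropy in the environment.
In our scheme, a message selects a coset of a lattice shared by all
senders, and the sender transmits a coherent superposition over part of
that coset. The shared lattice hides the messages from the environment,
while occupying the receiver's signal space only once.

Several ingredients are borrowed. The use of nested lattices, so that a
receiver sees only the sum of several lattice points, comes from
physical-layer network coding \cite{NCL,NG}. Lattice jamming for secrecy
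appears in \cite{HY,XU}, and the passage from secrecy to quantum
transmission is due to Devetak \cite{Dev}. Trading a displacement of one
input for a displacement of another is the mechanism of \cite{WJ}. For
$K=2$, our constellations and our polygon are those of the classical
two-user wiretap MAC of Xie and Ulukus \cite{XU,XU2}, with random
jamming replaced by a superposition. For $K\ge3$, the environment holds
$K-1$ modes and a different constellation is needed. We build it by
combining real interference alignment \cite{Mot}, monomial alignment
\cite{CJ}, and the partial-fraction pattern of cross subspace alignment
\cite{JSJ}.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:upper}
proves the upper bound. The scheme and the main theorem are in
Section~\ref{sec:ach}. Section~\ref{sec:concl} lists what remains open.

\section{System Model}\label{sec:model}

Let $K\ge2$. Sender $k$ controls a mode $A_k$ with annihilation operator
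$\hat a_k$. The receiver obtains the mode $B$ given by
\begin{equation}\label{eq:channel}
\hat b=\sum_{k=1}^K\sqrt{\eta_k}\,\hat a_k,\qquad
\eta_k>0,\quad \sum_{k=1}^K\eta_k=1 .
\end{equation}
Any phases in the network can be absorbed by the senders. The phrase
``almost all $\eta$'' refers to Lebesgue measure on the simplex of
splitting ratios $\eta=(\eta_1,\dots,\eta_K)$.

Complete the row $(\sqrt{\eta_1},\dots,\sqrt{\eta_K})$ to a real
orthogonal matrix $O$. In the position representation, the network maps
an input wave function $\psi\in L^2(\mathbb R^K)$ to $\psi\circ O^{-1}$.
The first output coordinate is $B$, and the other $K-1$ form the
environment $E$. Two properties follow at once.
\begin{itemize}
\item[P1)] A position measurement on $B$ returns
$\sum_k\sqrt{\eta_k}\,x_k$, where $x$ has density $|\psi|^2$.
\item[P2)] Translating the input by
$t(\sqrt{\eta_1},\dots,\sqrt{\eta_K})$, $t\in\mathbb R$, only translates
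$B$. It leaves the state of $E$ unchanged.
\end{itemize}

We use the entanglement-generation definition of capacity
\cite{Dev,YHD}. A code for $n$ channel uses with rates
$Q=(Q_1,\dots,Q_K)$ consists of:
\begin{itemize}
\item a reference system $R_k$ of dimension $\lceil2^{nQ_k}\rceil$, kept
by sender $k$;
\item a state $\rho_k$ on $R_kA_k^n$ whose mean total photon number is
at most $nN$;
\item a decoding channel from $B^n$ to $\hat R_1\cdots\hat R_K$, where
$\hat R_k$ has the dimension of $R_k$.
\end{itemize}
The joint input is $\rho_1\otimes\cdots\otimes\rho_K$. The rates are
achievable if, along a sequence of such codes with $n\to\infty$, the
final state has fidelity tending to one with the product of maximally
entangled states on the pairs $R_k\hat R_k$. The capacity region
$\mathcal C(N)$ is the closure of the set of achievable rates. It
contains the origin and is convex by time sharing.

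Logarithms are to base 2. We write $S$ for the von Neumann entropy,
$I(R\rangle B)=S(B)-S(RB)$ for the coherent information,
$R=R_1\cdots R_K$, and $[x]^+=\max\{x,0\}$. A state of $n$ modes with at
most $nx$ photons on average has entropy at most $ng(x)$, where
\[
g(x)=(x+1)\log(x+1)-x\log x\le\log\big(e(x+1)\big).
\]
In particular, all entropies below are finite. Our results are expressed
through the polytope
\begin{equation}\label{eq:P}
\mathcal P=\Big\{d\in[0,\infty)^K:\ 2\sum_{k=1}^Kd_k-d_j\le1
\ \text{ for } j=1,\dots,K\Big\}.
\end{equation}

\section{An Upper Bound for the Capacity Region}\label{sec:upper}

\begin{theorem}\label{th:upper}
For every $\eta$ and $N$, each $Q\in\mathcal C(N)$ satisfies
\begin{equation}\label{eq:upper}
2\sum_{k=1}^KQ_k-Q_j\le g(KN)+\log\frac1{\eta_j},\qquad j=1,\dots,K .
\end{equation}
Hence $\mathcal C(N)\subseteq(\log N+C_0)\,\mathcal P$ for $N\ge1$, where
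$C_0=\log\big(e(K+1)/\min_j\eta_j\big)$.
\end{theorem}

We use the conditional quantum entropy power inequality \cite{DT}. Let
$X$ and $Y$ be $n$-mode systems of finite mean energy, and let $G$ be a
system of finite entropy with $I(X;Y|G)=0$. If $Z$ is the beam splitter
output $\sqrt t\,Y\pm\sqrt{1-t}\,X$, then
\begin{equation}\label{eq:epi}
2^{S(Z|G)/n}\ge t\,2^{S(Y|G)/n}+(1-t)\,2^{S(X|G)/n}.
\end{equation}

\begin{lemma}\label{lem:env}
If $A_1^n,\dots,A_K^n$ are in a product state of finite mean energy,
then for every $j$,
\[
S(E^n)\ge\sum_{k\ne j}S(A_k^n)-n\log\frac1{\eta_j}.
\]
\end{lemma}

\begin{IEEEproof}
Relabel the senders so that $j=1$. For $k\ge2$ put
$t_k=(\eta_1+\dots+\eta_{k-1})/(\eta_1+\dots+\eta_k)$. Realize the
network as the cascade
\[
\hat f_1=\hat a_1,\qquad
\hat f_k=\sqrt{t_k}\,\hat f_{k-1}+\sqrt{1-t_k}\,\hat a_k,\qquad
\hat e_k=\sqrt{t_k}\,\hat a_k-\sqrt{1-t_k}\,\hat f_{k-1}.
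\]
Then $\hat f_K=\hat b$, and the modes $E_2,\dots,E_K$ differ from $E$ by
a unitary. The system $A_k^n$ is independent of
$F_{k-1}^nE_2^n\cdots E_{k-1}^n$. Apply \eqref{eq:epi} with $Y=A_k^n$,
$X=F_{k-1}^n$ and $G=E_2^n\cdots E_{k-1}^n$, and drop the last term.
This gives
\[
S(E_k^n\,|\,E_2^n\cdots E_{k-1}^n)\ge S(A_k^n)+n\log t_k .
\]
Summing over $k$ proves the lemma, because $t_2\cdots t_K=\eta_1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:upper}]
Take a sequence of codes whose fidelity tends to one. The Alicki--Fannes
inequality \cite{Win} and data processing give
\begin{equation}\label{eq:fano}
n\sum_kQ_k\le I(R\rangle B^n)+o(n),\qquad
nQ_k\le I(R_k\rangle A_k^n)+o(n).
\end{equation}
The second bound holds because, the inputs being independent,
$\hat R_k$ is obtained from $A_k^n$ by a channel.

Write the spectral decomposition of each $\rho_k$, and let $x$ index the
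resulting products of pure states. Each of these has finite mean energy.
Denote the average over $x$ by $\mathbb E$. For fixed $x$, the state of
$RB^nE^n$ is pure. Convexity of the coherent information and
Lemma~\ref{lem:env} then give
\begin{align*}
I(R\rangle B^n)&\le\mathbb E\,[S(B^n)_x-S(E^n)_x]\\
&\le\mathbb E\,S(B^n)_x-\sum_{k\ne j}\mathbb E\,S(A_k^n)_x
+n\log\frac1{\eta_j}.
\end{align*}
The network conserves photons, so
$\mathbb E\,S(B^n)_x\le S(B^n)\le ng(KN)$. Using purity and convexity
once more,
\[
\mathbb E\,S(A_k^n)_x=\mathbb E\,I(R_k\rangle A_k^n)_x\ge
I(R_k\rangle A_k^n).
\]
Substituting these bounds and \eqref{eq:fano}, and letting $n\to\infty$,
we obtain $\sum_kQ_k+\sum_{k\ne j}Q_k\le g(KN)+\log(1/\eta_j)$.
\end{IEEEproof}

\section{An Achievable Rate Region for the Bosonic MAC}\label{sec:ach}

We now show that Theorem~\ref{th:upper} is tight to first order.
Constants denoted by $C$ may depend on $K$ and $\eta$, but not on $N$.

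\begin{theorem}\label{th:main}
The bosonic MAC \eqref{eq:channel} has the following properties.

\noindent a) For every $K\ge2$, almost all $\eta$ and every
$\epsilon\in(0,1)$,
\[
(1-\epsilon)(\log N)\,\mathcal P\subseteq\mathcal C(N)
\quad\text{for all large }N.
\]

\noindent b) For $K=2$ and almost all $\eta$, there is a constant $C$
such that
\[
(\log N-C\log\log N)\,\mathcal P\subseteq\mathcal C(N)
\quad\text{for all large }N.
\]

\noindent c) For every $K\ge2$ and every $\eta$ in a dense subset of the
simplex, there is a constant $C$ such that the rates
\[
Q_1=\dots=Q_K=\frac{\log N}{2K-1}-C
\]
lie in $\mathcal C(N)$ for all large $N$. One such $\eta$ is
$\eta_k\propto(2^{1/(2K-1)}+k-1)^{-1}$.
\end{theorem}

By Theorem~\ref{th:upper} and part a), $\mathcal C(N)/\log N$ converges
to $\mathcal P$ for almost all $\eta$. Adding the $K$ inequalities in
\eqref{eq:upper} bounds the sum rate by $\frac{K}{2K-1}\log N+O(1)$. The
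sum capacity is thus $\frac{K}{2K-1}\log N+o(\log N)$ in case a), and
$\frac{K}{2K-1}\log N+O(1)$ in case c). A single sender gets
$\frac12\log N$ to first order when all the others act as helpers, so
simultaneous transmission strictly outperforms taking turns.

The proof occupies the next four subsections. The first two turn a
family of lattices into a code, and the last two choose the lattices.

\subsection{Lattice scheme for the senders}

Take vectors $\alpha_k\in\mathbb R^{\mu_k}$, $1\le k\le K$, and
$\beta\in\mathbb R^\nu$, where $\mu_k\ge0$ and $\nu\ge1$. They define
nested subgroups of the real line,
\[
\Lambda=\beta\cdot\mathbb Z^\nu\ \subseteq\
\Lambda_k=\alpha_k\cdot\mathbb Z^{\mu_k}+\Lambda .
\]
We call these lattices, although they need not be discrete. The family
$(\alpha_1,\dots,\alpha_K,\beta)$ is \emph{aligned} if
\begin{equation}\label{eq:aligned}
\frac{\eta_j}{\eta_k}\,\alpha_{k,i}\in\Lambda
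\qquad\text{for all } j\ne k \text{ and all } i .
\end{equation}
The family has $r=\mu_1+\dots+\mu_K+\nu$ entries. For $h\ge1$, let
$\delta(h)$ be the least absolute value of a linear combination of these
entries with integer coefficients, not all zero, of absolute value at
most $h$.

\begin{theorem}\label{th:code}
Fix an aligned family whose entries are linearly independent over
$\mathbb Q$. There is a constant $C$, depending only on $\eta$ and the
family, such that for every integer $M\ge1$ and every
$N\ge CM/\delta(CM)$, the rates
\[
Q_k=[\mu_k\log M-C]^+,\qquad k=1,\dots,K,
\]
lie in $\mathcal C(N)$.
\end{theorem}

We prove this theorem here and in Section~\ref{sec:leak}.

\vspace{2mm}\noindent{\bf Encoding}\vspace{2mm}

The basis states of sender $k$ are labeled by
$w_k\in\{0,\dots,M-1\}^{\mu_k}$, and we write $w=(w_1,\dots,w_K)$. By
\eqref{eq:aligned}, there are vectors $u_j(w)\in\mathbb Z^\nu$, linear
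in $w$, with
\begin{equation}\label{eq:u}
\sum_{k\ne j}\frac{\eta_j}{\eta_k}\,\alpha_k\cdot w_k=\beta\cdot u_j(w).
\end{equation}
Choose an integer $C_1\ge1$, independent of $M$, such that
$\|u_j(w)\|_\infty\le C_1M$ for all $j$ and $w$. Set
\[
L=2C_1M,\qquad V=\{0,\dots,L-1\}^\nu,\qquad
\delta=\delta(KL),\qquad \sigma=(M\delta)^{-1/2}.
\]

Fix a smooth real function $\varphi$ of unit $L^2$ norm with support in
$(-\frac12,\frac12)$. For $y\in\mathbb R$, let $\ket{k;y}$ be the
normalized state of $A_k$ whose wave function is proportional to
\[
\varphi\Big(\frac K\delta\Big(\frac{\sqrt{\eta_k}\,x}{\sigma}-y\Big)\Big).
\]
This packet is supported where
$|\sqrt{\eta_k}\,x/\sigma-y|<\delta/(2K)$. Translating it by $t$ changes
$y$ to $y+\sqrt{\eta_k}\,t/\sigma$. The code states are
\begin{equation}\label{eq:code}
\ket{\psi_k(w_k)}=L^{-\nu/2}\sum_{v\in V}
\ket{k;\,\alpha_k\cdot w_k+\beta\cdot v}.
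\end{equation}
Thus $w_k$ selects a coset of $\Lambda$ in $\Lambda_k$. If $\mu_k=0$,
there is a single code state.

Distinct pairs $(w_k,v)$ give values of $y$ at least $\delta$ apart, so
their packets have disjoint supports. The states \eqref{eq:code} are
therefore orthonormal. Consider any unit vector in their span. All of
its packets have $|y|=O(M)$, and $\delta\le\delta(1)$. Its position
therefore has second moment $O(\sigma^2M^2)$. Because the supports are
disjoint, its momentum has second moment
$K^2\eta_k\|\varphi'\|^2/(\sigma\delta)^2$. Both quantities are
$O(M/\delta)$ by the choice of $\sigma$. Hence, for $C$ large enough and
$N\ge CM/\delta(CM)$, every state supported on a tensor power of this
span meets the photon constraint.

\vspace{2mm}\noindent{\bf Decoding}\vspace{2mm}

Let $\rho_B(w)$ and $\rho_E(w)$ be the outputs for the input
$\bigotimes_k\ket{\psi_k(w_k)}$. By P1, the position of $B$, divided by
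$\sigma$, lies at distance less than $\delta/2$ from a point of the form
\begin{equation}\label{eq:rx}
\sum_k\alpha_k\cdot w_k+\beta\cdot(v_1+\dots+v_K),\qquad v_k\in V .
\end{equation}
The $K$ contributions from $\Lambda$ add up to a single point of
$\Lambda$. Two points \eqref{eq:rx} with different $w$ differ by a
nontrivial integer combination with coefficients at most $KL$ in
absolute value. They are thus at least $\delta$ apart. It follows that
the states $\rho_B(w)$ have mutually orthogonal supports. For uniform
$w$, their Holevo information is
\begin{equation}\label{eq:chiB}
\chi_B=S\big(\mathbb E\,\rho_B(w)\big)-\mathbb E\,S(\rho_B(w))
=\sum_k\mu_k\log M .
\end{equation}

\subsection{Leakage to the environment}\label{sec:leak}

Define $\chi_E$ in the same way from the states $\rho_E(w)$. We show
that it is bounded independently of $M$.

\begin{lemma}\label{lem:leak}
$\chi_E\le K\nu\kappa$, where $\kappa$ is an absolute constant.
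\end{lemma}

\begin{IEEEproof}
Given $w$, apply P2 with $t=-\sigma\sum_k\alpha_k\cdot w_k/\eta_k$. Input
$j$ is translated by $t\sqrt{\eta_j}$. By \eqref{eq:u}, the value $y$ of
each of its packets changes by
\[
\eta_jt/\sigma=-\alpha_j\cdot w_j-\beta\cdot u_j(w).
\]
Consequently, $\rho_E(w)$ is also the environment's output for the input
$\bigotimes_j\ket{\xi_j(w)}$, where
\[
\ket{\xi_j(w)}=L^{-\nu/2}\sum_{v\in V-u_j(w)}\ket{j;\,\beta\cdot v}.
\]
The label $w$ now appears only as a shift of the box $V$. Let
$\bar\xi_j$ be the average of the states $\xi_j(w)$. The Holevo
information cannot increase under a channel, and for pure states it
equals the entropy of the average. With subadditivity, this gives
\begin{equation}\label{eq:chiE}
\chi_E\le\sum_{j=1}^KS(\bar\xi_j).
\end{equation}

Every shifted box lies in $\{-L/2,\dots,3L/2-1\}^\nu$. Since $2L\le KL$,
the packets $\ket{j;\beta\cdot v}$ indexed by this cube are orthonormal.
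Identify them with the standard basis of $\ell^2(\mathbb Z_{2L}^\nu)$. A
shift changes only the phases of the Fourier coefficients. The diagonal
of $\bar\xi_j$ in the Fourier basis is therefore the $\nu$-fold product
of the distribution
\[
P(\omega)=\frac1{2L^2}\Big|\sum_{v=0}^{L-1}e^{i\pi\omega v/L}\Big|^2,
\qquad -L<\omega\le L .
\]
Here $P(0)=\frac12$. For $\omega\ne0$, the inequality
$|\sin(\pi\omega/2L)|\ge|\omega|/L$ gives $P(\omega)\le1/(2\omega^2)$.
The entropy of $P$ is at most its cross entropy with the distribution on
$\mathbb Z$ that has mass $\frac12$ at zero and mass
$3/(2\pi^2\omega^2)$ at each $\omega\ne0$. This is at most
\[
\kappa=\frac12+\sum_{\omega\ge1}\frac1{\omega^2}
\log\frac{2\pi^2\omega^2}{3}<\infty .
\]
The entropy of a state is at most that of its diagonal in any
orthonormal basis. Hence $S(\bar\xi_j)\le\nu\kappa$, and
\eqref{eq:chiE} completes the proof.
\end{IEEEproof}

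To obtain quantum codes, we use the direct coding theorem for the
quantum MAC. It is proved in \cite{YHD,HOW} for two senders and in
\cite{CW} for any number.

\begin{lemma}\label{lem:mac}
Consider a MAC with finite-dimensional inputs and output, and a product
of pure states on the pairs $R_kA_k$. Nonnegative rates are achievable
if $\sum_{k\in T}Q_k<I(R_T\rangle BR_{T^c})$ for every nonempty set $T$
of senders.
\end{lemma}

In particular, it suffices that each $k$ has either $Q_k=0$ or
$Q_k<I(R_k\rangle B)$. Indeed, the senders of rate zero can transmit
independent copies of their marginal states and be regarded as part of
the channel. For the others, the chain rule and data processing give
$\sum_{k\in T}I(R_k\rangle B)\le I(R_T\rangle BR_{T^c})$.

\begin{IEEEproof}[Proof of Theorem~\ref{th:code}]
Restrict sender $k$ to the span of the states \eqref{eq:code}, and use
the input
\[
M^{-\mu_k/2}\sum_{w_k}\ket{w_k}_{R_k}\ket{\psi_k(w_k)}_{A_k}.
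\]
The state of $RBE$ is pure, with marginals $\mathbb E\,\rho_B(w)$ and
$\mathbb E\,\rho_E(w)$. For each $w$ the state of $BE$ is also pure, so
$S(\rho_B(w))=S(\rho_E(w))$. By \eqref{eq:chiB} and
Lemma~\ref{lem:leak},
\[
I(R\rangle B)=S(B)-S(E)=\chi_B-\chi_E\ge\sum_k\mu_k\log M-K\nu\kappa .
\]
Let $R_{-k}$ consist of all references except $R_k$. The chain rule
gives $I(R\rangle B)=I(R_k\rangle B)+I(R_{-k}\rangle BR_k)$, and the
last term is at most $\log\dim R_{-k}$. Therefore
\begin{equation}\label{eq:single}
I(R_k\rangle B)\ge\mu_k\log M-K\nu\kappa\qquad\text{for every }k .
\end{equation}

To make the output finite dimensional, let the receiver test whether $B$
has at most $J$ photons, and replace it by vacuum if it does not. As
$J\to\infty$, the resulting state of $R_kB$ converges in trace norm, and
its mean energy stays bounded. Entropy is continuous under these
conditions \cite{Win}. For large $J$, the bound \eqref{eq:single} thus
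holds with a further loss of at most one. Lemma~\ref{lem:mac} now gives
the stated rates when $C>K\nu\kappa+1$. The photon constraint was
verified above.
\end{IEEEproof}

\subsection{Choice of the lattices}

Let $e_k$ denote the $k$th unit vector. The polytope $\mathcal P$ is the
convex hull of the origin, the points $e_k/2$, and
$d^*=\frac1{2K-1}(1,\dots,1)$. To see this, note that these points
belong to $\mathcal P$. Conversely, if $d\in\mathcal P$ and
$t=\min_kd_k$, then
\begin{equation}\label{eq:hull}
d=(2K-1)t\,d^*+\sum_k2(d_k-t)\,\frac{e_k}2 ,
\end{equation}
and the weights add up to $2\sum_kd_k-t\le1$.

We construct an aligned family for each nonzero vertex. For an integer
$D\ge0$, let $m_D=\binom{D+K-2}{K-2}$ be the number of monomials of
total degree at most $D$ in $K-2$ variables. For $K=2$, the only
monomial is $1$.

\vspace{2mm}\noindent{\bf All senders active}\vspace{2mm}

Assume $\eta_1\ne\eta_2$, and put
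\[
\ell_k=\frac{1/\eta_k}{1/\eta_2-1/\eta_1},\qquad s=\ell_1,\qquad
c_k=\ell_k-\ell_1 .
\]
Then $\ell_k=s+c_k$, $c_1=0$, $c_2=1$, and $\eta_k\propto1/\ell_k$. The
map $\eta\mapsto(s,c)=(s,c_3,\dots,c_K)$ is a diffeomorphism onto the
open set where the $\ell_k$ are nonzero and have a common sign. Choose
\begin{equation}\label{eq:fam1}
\begin{aligned}
\alpha_k&:\quad c^{\,a}\,\frac{\prod_{i\ne k}\ell_i}{\ell_k},
&&|a|\le D,\\
\beta&:\quad c^{\,a}s^l, &&|a|\le D+K-2,\quad 0\le l\le K-2,
\end{aligned}
\end{equation}
where $c^{\,a}$ runs over monomials in $c_3,\dots,c_K$. For $j\ne k$, we
have $\eta_j/\eta_k=\ell_k/\ell_j$, and so
\begin{equation}\label{eq:cancel}
\frac{\eta_j}{\eta_k}\cdot\frac{\prod_{i\ne k}\ell_i}{\ell_k}
=\prod_{i\ne j,k}(s+c_i).
\end{equation}
The right side is an integer polynomial in $(s,c)$ of total degree
$K-2$. The family is therefore aligned.

Its entries, as functions of $(s,c)$, are linearly independent over
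$\mathbb R$. A linear relation would have the form
\begin{equation}\label{eq:rel}
\sum_kp_k(c)\,\frac{\prod_{i\ne k}(s+c_i)}{s+c_k}+q(s,c)=0
\end{equation}
with polynomials $p_k$ and $q$. For distinct $c_1,\dots,c_K$, the
residue at $s=-c_k$ is $p_k(c)\prod_{i\ne k}(c_i-c_k)$. Hence every
$p_k$ vanishes, and then so does $q$.

In this family $\mu_k=m_D$ and $r=Km_D+(K-1)m_{D+K-2}$. Consequently,
\begin{equation}\label{eq:ratio1}
\frac{\mu_k}{r}\to\frac1{2K-1}\quad\text{as }D\to\infty .
\end{equation}
For $K=2$ the ratio is exactly $\frac13$. The family is then
$\alpha_1=\eta_1/\eta_2$, $\alpha_2=\eta_2/\eta_1$, $\beta=1$.

\vspace{2mm}\noindent{\bf One sender active}\vspace{2mm}

By symmetry, it is enough to treat sender 1. Use the coordinates
$\theta=\eta_2/\eta_1$ and $z_j=\eta_j/\eta_2$, $3\le j\le K$, which map
the simplex diffeomorphically onto $(0,\infty)^{K-1}$. Let $\mu_k=0$ for
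$k\ge2$, and choose
\begin{equation}\label{eq:fam2}
\alpha_1:\quad\theta^{-1}z^a,\ \ |a|\le D,\qquad\qquad
\beta:\quad z^a,\ \ |a|\le D+1 .
\end{equation}
The number $(\eta_j/\eta_1)\theta^{-1}$ equals $1$ for $j=2$ and $z_j$
for $j\ge3$, so the family is aligned. Its entries are distinct Laurent
monomials, and hence are linearly independent functions. Moreover,
\begin{equation}\label{eq:ratio2}
\frac{\mu_1}{r}=\frac{m_D}{m_D+m_{D+1}}\to\frac12
\quad\text{as }D\to\infty,
\end{equation}
and the ratio is exactly $\frac12$ for $K=2$.

\subsection{Achievable rate region}

It remains to bound $\delta(h)$ from below. We use the convergence case
of the Khintchine--Groshev theorem on nondegenerate manifolds
\cite{BKM,Ber}, in the following form.

\begin{lemma}\label{lem:kg}
Let $f_1,\dots,f_r$ be real analytic functions on a connected open
subset of a Euclidean space. Suppose that they are linearly independent
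over $\mathbb R$, that $r\ge2$, and that $f_r\equiv1$. For almost every
$x$ there is $\gamma>0$ such that, for all $h\ge1$ and all nonzero
$b\in\mathbb Z^r$ with $\|b\|_\infty\le h$,
\[
\Big|\sum_ib_if_i(x)\Big|\ge\gamma\,h^{-(r-1)}(\log2h)^{-2}.
\]
\end{lemma}

The cited theorem gives this inequality with finitely many exceptions
$b$. These are absorbed into $\gamma$, since the numbers $f_i(x)$ are
linearly independent over $\mathbb Q$ for almost every $x$.

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}, parts a) and b)]
The families \eqref{eq:fam1} and \eqref{eq:fam2} consist of linearly
independent analytic functions, one of which is the constant $1$. Apply
Lemma~\ref{lem:kg} on each component of the parameter domain. There are
countably many families, so for almost all $\eta$ its conclusion holds
for all of them at once.

Fix such an $\eta$ and one family. The hypothesis of
Theorem~\ref{th:code} then holds whenever $N\ge C'M^r(\log2M)^2$, for a
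suitable constant $C'$. Taking the largest such $M$, we obtain the rates
\begin{equation}\label{eq:rates}
Q_k=\frac{\mu_k}{r}\log N-O(\log\log N)\quad\text{if }\mu_k>0,
\qquad Q_k=0\quad\text{if }\mu_k=0 .
\end{equation}
Given $\epsilon$, fix $D$ large enough. By \eqref{eq:ratio1},
\eqref{eq:ratio2} and \eqref{eq:rates}, the point
$(1-\epsilon)(\log N)\,d$ lies in $\mathcal C(N)$ for every vertex $d$
of $\mathcal P$ and all large $N$. Convexity and \eqref{eq:hull} give
part a). For $K=2$, the ratios $\mu_k/r$ equal the coordinates of the
vertices exactly, and \eqref{eq:rates} gives part b).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}, part c)]
Let $c_1,\dots,c_K$ be distinct and rational, and let $s$ be a real
algebraic number of degree $2K-1$. The corresponding $\eta$ are dense in
the simplex. The stated example has $s=2^{1/(2K-1)}$ and $c_k=k-1$. Let
$m$ be a common denominator of the $c_k$, and choose
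\[
\alpha_k=\frac{\prod_{i\ne k}\ell_i}{\ell_k},\qquad
\beta=m^{-(K-2)}\,(1,s,\dots,s^{K-2}).
\]
This family is aligned by \eqref{eq:cancel}, and it has $\mu_k=1$ and
$r=2K-1$.

Suppose that its entries satisfy a rational linear relation. Multiplying
by $\prod_k\ell_k$ gives a rational polynomial of degree at most $2K-2$
that vanishes at $s$, and therefore vanishes identically. Taking
residues as in \eqref{eq:rel} shows that the relation is trivial.

All entries lie in the field $\mathbb Q(s)$, and some fixed positive
integer multiplies each of them into an algebraic integer. A nontrivial
integer combination therefore has field norm at least a fixed positive
constant in absolute value. If its coefficients are at most $h$ in
absolute value, its other $2K-2$ conjugates are $O(h)$. Hence
$\delta(h)\ge\gamma h^{-(2K-2)}$ for some $\gamma>0$.
Theorem~\ref{th:code} now applies whenever $N\ge C'M^{2K-1}$, and the
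largest such $M$ gives $Q_k=\frac{\log N}{2K-1}-O(1)$.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

We studied quantum communication over the $K$-sender bosonic MAC under a
photon-number constraint. For almost all splitting ratios, superpositions
of nested lattice points meet an entropy-power upper bound to first
order, and the capacity region grows as $(\log N)\,\mathcal P$. This
growth depends on the network being lossless: a fixed additional loss at
the output limits the sum rate to the bounded capacity of a pure-loss
channel \cite{WPG}. We have not determined the first-order region at
every splitting ratio. In particular, the balanced beam splitter is not
covered by Theorem~\ref{th:main}. The exact region at finite $N$ also
remains open.

\end{document}
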